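\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=195mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qf}[1]{{\langle{#1}\rangle}}
\newcommand{\pf}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{ques}{Question}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\title[Linkage by comparison of coefficients]{Linkage over
$\C(x_1,\ldots,x_n)$ by comparison of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chapman and Tignol that
$I^n\C(x_1,\ldots,x_n)$ is $3$-linked but not $2^n$-linked. Valuation
theory and the theory of bilinear forms in characteristic~$2$ are
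replaced by a comparison of coefficients and the pigeonhole principle.
A short additional argument improves $2^n$ to~$4$.
\end{abstract}

\maketitle

Three quaternion algebras over $\C(x_1,x_2)$ always contain a common
quadratic extension of the center, by results of Becher~\cite{Becher}
and Chapman--Dolphin--Leep~\cite[Cor.~5.3]{CDL}. Chapman and
Tignol~\cite{CT} showed that four need not:

\begin{thmA}[Chapman--Tignol]
No quadratic field extension of $\C(x_1,x_2)$ embeds in all four of the
quaternion algebras
\[
 (x_1,x_2),\qquad (x_1,x_2+1),\qquad (x_2,x_1+1),\qquad (x_2,x_1x_2+1).
\]
\end{thmA}

Passing to norm forms turns this into a statement on Pfister forms.
Over a field $F$ of characteristic different from~$2$, write
$\pf{\alpha_1,\ldots,\alpha_n}$ for the $n$-fold Pfister form
$\qf{1,-\alpha_1}\otimes\cdots\otimes\qf{1,-\alpha_n}$. A Pfister form
$\rho$ is a \emph{factor} of a Pfister form $\pi$ if
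$\pi\simeq\rho\otimes\tau$ for some Pfister form $\tau$. The $n$-th
power $I^nF$ of the fundamental ideal of the Witt ring is called
\emph{$m$-linked} when each family of $m$ $n$-fold Pfister forms admits
a common $(n-1)$-fold factor.

\begin{ques}[{Becher \cite[Question~5.2]{Becher}}]
For $n\geq2$, does $3$-linkage of $I^nF$ force $m$-linkage for all
$m\geq3$?
\end{ques}

Chapman~\cite{Slots} found counterexamples for bilinear forms in
characteristic~$2$, and the main theorem of~\cite{CT} provides
counterexamples in characteristic~$0$:

\begin{thmB}[Chapman--Tignol]
Let $n\geq2$ and $F=\C(x_1,\ldots,x_n)$. Then $I^nF$ is $3$-linked, and
it fails to be $2^n$-linked.
\end{thmB}

The proof of the second assertion in~\cite{CT} extends the $2$-adic
valuation to $\C$ by Chevalley's theorem and then to $F$ by the Gauss
construction. It passes to residue forms and concludes with the theorem
\cite[Th.~3.3]{Slots} on bilinear Pfister forms in characteristic~$2$.
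The later generalization of Theorem~A to cyclic algebras~\cite{Cyclic}
follows the same route. The first assertion is derived from Becher's
criterion \cite[Cor.~5.4]{Becher}, which involves the $u$-invariant of
$F(t)$.

The proof below needs none of these results. A common factor yields
identities between polynomials, and comparing their coefficients produces
a nonzero finitely generated subgroup $M$ of $(\C,+)$ with $M=2M$, which
is absurd. Witt cancellation is the only theorem on quadratic forms used
in this argument. It applies to the same forms as in~\cite{CT}, over any
field of constants of characteristic~$0$, and excludes even a common
$1$-fold factor. Triple linkage follows by counting coefficients.

The forms are due to Chapman, and our comparison of coefficients is
modelled on his computation of their value sets in
\cite[Th.~3.3]{Slots}. The idea of using the prime~$2$ over $\C$ is that
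of~\cite{CT}. Some arithmetic input is unavoidable, since Theorem~A
becomes false in characteristic~$5$ (Remark~\ref{rem:five}). Our
contribution is to work in the additive groups generated by products of
the coefficients, with no residue field. The pigeonhole step is a simple
case of the Nakayama argument familiar from elimination theory. The count
is the classical one of Tsen and Lang~\cite{Lang}, and we enlarge a
common factor one slot at a time as in \cite[Th.~3.1 and~\S4]{Slots}.

A standard application of Springer's theorem then gives the exact
threshold, which to our knowledge has not been recorded. The sufficiency
of the same bound in characteristic~$2$ is \cite[Th.~3.1]{Slots}.

\begin{thmC}
Let $F=\C(x_1,\ldots,x_n)$ and $1\leq r<n$. Every family of $m$ $n$-fold
Pfister forms over $F$ has a common $r$-fold factor if and only if
$m<2^{n-r+1}$. In particular, $I^nF$ is not $4$-linked.
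\end{thmC}

\section*{Proofs}

\begin{notation}\label{not:forms}
The \emph{pure part} $\pi'$ of a Pfister form $\pi$ is given by
$\pi\simeq\qf{1}\perp\pi'$. By Witt cancellation it is unique up to
isometry, and it contains $\rho'$ as a subform for each factor $\rho$
of~$\pi$.

Fix $n\geq2$ and let $E=\{0,1\}^n\subset\Z^n$. For $e\in\Z^n$ put
$x^e=x_1^{e_1}\cdots x_n^{e_n}$. Set $\varphi_0=\pf{x_1,\ldots,x_n}$.
For $d\in E\setminus\{0\}$, with first nonzero coordinate $d_\ell$, set
\[
 \varphi_d=\pf{x_1,\ldots,x_{\ell-1},x_{\ell+1},\ldots,x_n,\,1+x^d},
 \qquad E_d=\{e\in E\mid e_\ell=0\}.
\]
\end{notation}

\begin{prop}\label{prop:main}
Let $k$ be a field of characteristic~$0$. Over $k(x_1,\ldots,x_n)$, the
forms $\varphi_d'$, $d\in E$, represent no common nonzero element.
Hence no $1$-fold Pfister form is a factor of all the $\varphi_d$.
\end{prop}

\begin{proof}
Suppose $f\neq0$ is a common value. After multiplying $f$ by a square to
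clear denominators, we have
\begin{equation}\label{eq:values}
 f=\sum_{e\in E}\pm x^ea_e^2
  =\sum_{e\in E_d}x^e\bigl(\pm b_{d,e}^2\pm(1+x^d)c_{d,e}^2\bigr)
 \qquad\text{for all $d\in E\setminus\{0\}$,}
\end{equation}
with $a_e,b_{d,e},c_{d,e}\in k[x_1,\ldots,x_n]$ and $a_0=b_{d,0}=0$.
Let $z_1,\ldots,z_N$ be the nonzero coefficients of all the $a_e$,
$b_{d,e}$, $c_{d,e}$. Then $N\geq1$, because $f\neq0$. Let $M_j$ be the
additive subgroup of $k$ generated by the monomials of degree $j$ in
$z_1,\ldots,z_N$.

Write $g\equiv h$ if all coefficients of the polynomial $g-h$ lie in
$2M_2$. Such congruences can be added, and monomial factors $x^e$ can be
inserted or cancelled. If $u=\sum_\nu u_\nu x^\nu$ is one of the $a_e$,
$b_{d,e}$, $c_{d,e}$, then
\begin{equation}\label{eq:square}
 \pm u^2\equiv\sum_\nu u_\nu^2x^{2\nu}.
\end{equation}
For $e\in\Z^n$, let $f_e$ be the sum of the terms of $f$ whose exponent
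lies in $e+2\Z^n$. For fixed $d\neq0$, the $2^n$ vectors $e$ and $e+d$
with $e\in E_d$ are distinct modulo $2\Z^n$. So, using
\eqref{eq:square} to sort the terms of \eqref{eq:values} by the parity
of their exponents, we get
\begin{equation}\label{eq:parts}
\begin{gathered}
 f_e\equiv x^ea_e^2\qquad(e\in E),\\
 f_e\equiv x^e(b_{d,e}^2+c_{d,e}^2),\qquad
 f_{e+d}\equiv x^{e+d}c_{d,e}^2\qquad(d\neq0,\ e\in E_d).
\end{gathered}
\end{equation}
Take $e=0$. Since $a_0=b_{d,0}=0$, we find $f_0\equiv0$ and
$f_d\equiv x^dc_{d,0}^2\equiv x^df_0\equiv0$ for every
$d\in E\setminus\{0\}$. Thus all the left sides in \eqref{eq:parts} are
congruent to~$0$, and hence so are all the $a_e^2$, $c_{d,e}^2$ and
$b_{d,e}^2$. By \eqref{eq:square}, this means that
\[
 z_i^2\in2M_2\qquad\text{for $i=1,\ldots,N$.}
\]
Every monomial of degree $N+1$ in $z_1,\ldots,z_N$ contains some
$z_i^2$, so $M_{N+1}=2M_{N+1}$. But $M_{N+1}$ is nonzero, finitely
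generated and torsion-free, hence isomorphic to $\Z^t$ with $t\geq1$.
This is a contradiction.

The last assertion follows because a common factor $\pf{\alpha}$ would
make $-\alpha$ a common value of the pure parts.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $F=\C(x_1,x_2)$. If a quadratic extension $F(\sqrt\alpha)$ embeds in
a quaternion algebra, the image of $\sqrt\alpha$ is a pure quaternion of
norm $-\alpha$. On the pure quaternions of the four algebras, the norm is
given by the four forms $\varphi_d'$ for $n=2$. These have no common
nonzero value by Proposition~\ref{prop:main}.
\end{proof}

To construct common factors we use two textbook properties of Pfister
forms in characteristic different from~$2$:
\begin{itemize}
\item[(P1)] An isotropic Pfister form is hyperbolic
\cite[Th.~X.1.7]{Lam}.
\item[(P2)] If $\rho$ and $\tau$ are Pfister forms, $\rho\otimes\tau$ is
anisotropic and $\rho\otimes\tau'$ represents $\beta\neq0$, then
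$\rho\otimes\pf{-\beta}$ is a factor of $\rho\otimes\tau$. The $0$-fold
form $\rho=\qf{1}$ is allowed \cite[Lemma~6.11 and Prop.~6.15]{EKM}.
\end{itemize}

\begin{prop}\label{prop:count}
If $1\leq r<n$ and $m<2^{n-r+1}$, then any $n$-fold Pfister forms
$\pi_1,\ldots,\pi_m$ over $\C(x_1,\ldots,x_n)$ have a common $r$-fold
factor.
\end{prop}

\begin{proof}
By (P1), an isotropic $\pi_i$ has every $r$-fold Pfister form as a
factor, so we may assume that all the $\pi_i$ are anisotropic. Starting
from $\rho=\qf{1}$, it suffices to enlarge a common $s$-fold factor
$\rho$ by one slot whenever $s<r$.

Write $\pi_i\simeq\rho\otimes\tau_i$. The forms $q_i=\rho\otimes\tau_i'$
are anisotropic of dimension $2^n-2^s$. Diagonalize them with polynomial
entries, say of degree at most $c$ in each variable. We look for vectors
$v_i$ of polynomials, of degree less than $D$ in each variable, such that
\[
 q_1(v_1)=\cdots=q_m(v_m).
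\]
This is a system of at most $(m-1)(2D+c)^n$ homogeneous quadratic
equations in the $m(2^n-2^s)D^n$ complex coefficients of the $v_i$.
Since $2^sm<2^n$, we have $m(2^n-2^s)>(m-1)2^n$. For large $D$ there are
therefore more unknowns than equations, and the system has a nonzero
complex solution. The common value $\beta=q_i(v_i)$ is nonzero by
anisotropy, and $\rho\otimes\pf{-\beta}$ is a common factor by (P2).
\end{proof}

\begin{proof}[Proof of Theorem~B]
Proposition~\ref{prop:count} with $m=3$ and $r=n-1$ shows that $I^nF$ is
$3$-linked. As $n\geq2$, a common $(n-1)$-fold factor of the $2^n$ forms
$\varphi_d$ would give a common $1$-fold factor, which
Proposition~\ref{prop:main} excludes.
\end{proof}

The $2^n$ forms $\varphi_d$ over $F$ are pairwise non-isometric, since
fewer than $2^n$ forms would have a common $1$-fold factor by
Proposition~\ref{prop:count}.

For Theorem~C we also use Springer's theorem \cite[Prop.~VI.1.9]{Lam}:
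if $q_0$ and $q_1$ are anisotropic forms over a field $K$ of
characteristic different from~$2$, then $q_0\perp tq_1$ is anisotropic
over $K(\!(t)\!)$.

\begin{proof}[Proof of Theorem~C]
Put $p=n-r+1\geq2$. In view of Proposition~\ref{prop:count}, we need only
find $2^p$ $n$-fold Pfister forms without a common $r$-fold factor. Let
\[
 K=\C(x_1,\ldots,x_p),\qquad
 L=K(\!(x_{p+1})\!)\cdots(\!(x_n)\!)\supseteq F,\qquad
 \theta=\pf{x_{p+1},\ldots,x_n},
\]
and let $\varphi_d$, $d\in\{0,1\}^p$, be the $p$-fold forms over $K$ of
Notation~\ref{not:forms}.

Suppose $\rho=\pf{\alpha_1,\ldots,\alpha_r}$ is a factor of every
$\varphi_d\otimes\theta$. The group $L^\times/K^\times L^{\times2}$ has
order $2^{r-1}$, so the product of some nonempty subfamily of the
$\alpha_i$ lies in $K^\times L^{\times2}$. Up to sign, this product is a
diagonal entry of $\rho'$. Hence $\rho'$ represents some
$\beta\in K^\times$ over $L$, and for every $d$ the form
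\[
 \qf{-\beta}\perp(\varphi_d\otimes\theta)'\simeq
 \bigl(\qf{-\beta}\perp\varphi_d'\bigr)\perp(\varphi_d\otimes\theta')
\]
is isotropic over $L$. By Springer's theorem, applied $r-1$ times, either
$\qf{-\beta}\perp\varphi_d'$ or $\varphi_d$ is isotropic over $K$. In the
second case $\varphi_d$ is hyperbolic of dimension at least~$4$, so
$\varphi_d'$ is isotropic and the first case holds as well. Therefore
every $\varphi_d'$ represents $\beta$ over $K$, contrary to
Proposition~\ref{prop:main}.
\end{proof}

\begin{remark}\label{rem:five}
In Proposition~\ref{prop:main} it is not enough to assume that the
characteristic of $k$ differs from~$2$. Let $k$ have characteristic~$5$,
write $x=x_1$, $y=x_2$, and put $g=xy(1+x)(1+y)(1+xy)$. Expanding gives
\begin{align*}
 g&=x\,(y+xy)^2+y\,(x-xy)^2+xy\,(1+xy)^2\\
  &=x\,(1+y)^2+(1+y)\,(xy)^2+x(1+y)\,(xy+3)^2\\
  &=y\,(1+x)^2+(1+x)\,(xy)^2+y(1+x)\,(xy+3)^2\\
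  &=y\,(1+xy)^2+(1+xy)\,(xy)^2+y(1+xy)\,(x+3)^2.
\end{align*}
As $-1$ is a square in $k$, we have $\pf{a,b}'\simeq\qf{a,b,ab}$, so all
four forms $\varphi_d'$ represent $g$. Thus, over $k(x,y)$, the four
algebras of Theorem~A all contain the quadratic extension
$k(x,y)(\sqrt{g})$.
\end{remark}

\end{document}
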